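\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\AST}{\texttt{AST}}
\newcommand{\PAST}{\texttt{PAST}}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Leaf}{Leaf}
\DeclareMathOperator{\edl}{edl}
\DeclareMathOperator{\dep}{d}
\DeclareMathOperator{\hei}{h}
\DeclareMathOperator{\maxNO}{maxNO}
\DeclareMathOperator{\maxOO}{maxOO}
\DeclareMathOperator{\maxOPO}{maxOPO}

\title{Disproving (Positive) Almost-Sure Termination of Probabilistic Term Rewriting\\ via a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Disproving Termination of PTRSs via a Single Inequality}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
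Kassing, Nagel, Schlecht, and Giesl showed that counting loops can refute termination of a probabilistic term rewrite system. Suppose that a term rewrites to $m$ suitably counted instances of itself on average. Then the system is not almost-surely terminating if $m>1$, and not positively almost-surely terminating if $m\geq1$. Their proof embeds a random walk into a computation and applies the classification of random walks. We give a shorter, self-contained proof that needs neither walks nor embeddings. An elementary estimate shows that almost-sure termination implies $m\leq 1-1/L$, where $L$ is the expected length of one particular computation. Both conclusions follow at once, for all four ways of counting in their paper and for finite as well as infinite rewrite trees.
\end{abstract}

\section{Introduction}

A probabilistic program may have infinite runs and still stop with probability~$1$. If it does so however its non-determinism is resolved, it is \emph{almost-surely terminating} (\AST). If the expected running time is always finite as well, it is \emph{positively} \AST{} (\PAST). To refute these properties, one infinite run is therefore not enough.

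For ordinary term rewriting \cite{BN}, non-termination follows from a \emph{loop}, where a term rewrites to a term containing an instance of it. For probabilistic term rewrite systems (PTRSs) \cite{ADY,BG}, Kassing, Nagel, Schlecht, and Giesl \cite{KNSG} proved a quantitative analogue. Let a linear term $t$ rewrite to a distribution of terms, and let $m$ be the expected number of non-overlapping instances of $t$ in the result. Their main theorem says that $m>1$ refutes \AST{} and $m\geq 1$ refutes \PAST. Three variants treat non-linear terms and pattern terms. We give a simpler proof of all four statements.

\smallskip
\noindent\textbf{Contribution.}
We give a term that contains $k$ instances of $t$ the weight $z^k$, where $0<z<1$, and bound the growth of the expected weight during rewriting. This yields one inequality (Thm.~\ref{thm:counter}) that settles \AST{} and \PAST{} together, with no case distinction on the drift. The main theorem and its variants (Thm.~\ref{thm:occ} and~\ref{thm:pat}) then follow by checking that one counted instance can be rewritten without losing the others. We add no hypotheses. The proofs use only the definitions and sums of non-negative numbers.

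\smallskip
\noindent\textbf{Related Work.}
The only earlier proof that we know of is the one in \cite{KNSG}. The criteria, the counting functions, and the rewrite strategies are due to that paper. So are the combinatorial observations behind condition~\eqref{eq:counter} below, which we prove again in full. What we replace is the route from these observations to non-termination. In \cite{KNSG}, it leads through embeddings of trees and results on random walks \cite{GGH,Spitzer}. Loops and pattern terms for ordinary rewriting are studied in \cite{GTS} and \cite{EEG}. Beutner and Ong \cite{BO} count recursive calls for the opposite purpose of proving \AST.

The weight $z^k$ is the classical tool for the extinction problem of Galton--Watson processes \cite{Harris}. Dividing its drift by $1-z$ and letting $z$ tend to $1$ is the idea of Kaplan's non-ergodicity test for Markov chains \cite{Kaplan,SHT}. Related martingale rules refute termination of imperative programs \cite{CNZ,MMKK}. We borrow these ideas, but do not rely on any theorem from these works.

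\smallskip
\noindent\textbf{Structure.}
Sect.~\ref{sec:pre} fixes notation, and Sect.~\ref{sec:counter} presents the inequality. It is applied to term occurrences in Sect.~\ref{sec:occ} and to pattern terms in Sect.~\ref{sec:pat}. Sect.~\ref{sec:concl} compares the old and the new proof. App.~\ref{app} contains the complete proofs.

\section{Preliminaries}\label{sec:pre}

\subsection{Rewriting}

Let $\TT$ be the set of terms over a finite signature $\Sigma$ and variables $\VV$. We write $s|_\pi$ for the subterm of $s$ at position $\pi$, and $\Pos_\Sigma(s)$ for the set of positions of function symbols in $s$. A position is \emph{above} another if it is a prefix of it. Two positions are \emph{orthogonal} if neither is above the other. The number of times that a variable $x$ appears in $s$ is $|s|_x$, and $s$ is \emph{linear} if $|s|_x\leq1$ for all $x$. Substitutions have finite domain and are written on the right, so $\sigma\kappa$ applies $\sigma$ first. The terms $s\sigma$ are the \emph{instances} of $s$. A \emph{context} $C$ has exactly one hole, and $C[s]$ results from filling it with $s$.

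\subsection{Probabilistic Rewriting}

A \emph{PTRS} $\PP$ is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$. Here $\ell\notin\VV$, the $r_j$ contain only variables of $\ell$, and the $p_j>0$ add up to $1$. The rule permits all steps $C[\ell\delta]\to\{p_1:C[r_1\delta],\dots,p_k:C[r_k\delta]\}$.

A \emph{rewrite sequence tree} ($\PP$-RST) \cite{KG} is a finite or infinite tree $\FT$ whose nodes $v$ carry a probability $p_v>0$ and a term $t_v$. The root has probability $1$. If $v$ has the children $w_1,\dots,w_k$, then $t_v\to\{p_{w_1}/p_v:t_{w_1},\dots,p_{w_k}/p_v:t_{w_k}\}$ is a step. Leaves need not be normal forms. Let $\dep(v)$ be the depth of $v$ and $\hei(\FT)$ the height of $\FT$. The \emph{termination probability} and the \emph{expected derivation length} are
\[
|\FT|=\sum_{v\in\Leaf(\FT)}p_v,
\qquad
\edl(\FT)=\begin{cases}\sum_{v\in\Leaf(\FT)}\dep(v)\,p_v&\text{if }|\FT|=1,\\ \infty&\text{otherwise.}\end{cases}
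\]
$\PP$ is \AST{} if $|\FT|=1$ for every $\PP$-RST $\FT$, and \PAST{} if $\edl(\FT)<\infty$ for every $\PP$-RST $\FT$. Thus, \PAST{} implies \AST.

Steps are closed under contexts and substitutions. So replacing every term $t_v$ of an RST $\FT$ by $C[t_v\delta]$ gives an RST again, which we denote by $C[\FT\delta]$.

\section{Disproving \AST{} and \PAST{} via Counters}\label{sec:counter}

The idea can be seen in an example from \cite{KNSG}.

\begin{example}\label{ex:g}
Let $\PP_1$ have the rule $\mathsf g(x)\to\{\frac23:x,\ \frac13:\mathsf g^3(x)\}$. Fix $0<z<1$ and give $\mathsf g^k(x)$ the weight $z^k$. On the way from $\mathsf g(x)$ to the normal form $x$, the weight has to grow by $1-z$. In expectation, a step from $\mathsf g^k(x)$ only adds
\[
z^{k-1}\bigl(\tfrac23+\tfrac13z^3-z\bigr)=z^{k-1}(1-z)^2\,\tfrac{2+z}{3}\leq(1-z)^2 .
\]
So the expected number of steps is at least $1/(1-z)$. As $z<1$ was arbitrary, it is infinite.
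\end{example}

In general, the single rule is replaced by an RST, and the number of $\mathsf g$'s by any function with the following property.

\begin{definition}[Counter]\label{def:counter}
Let $\FT$ be an RST with root term $t$. A function $c:\TT\to\mathbb N$ is a \emph{counter} for $\FT$ if $c(t)\geq1$ and every term $s$ with $c(s)\geq1$ can be written as $s=C[t\delta]$ such that
\begin{equation}\label{eq:counter}
c(C[t_v\delta])\;\geq\;c(s)-1+c(t_v)\qquad\text{for all }v\in\Leaf(\FT).
\end{equation}
\end{definition}

So running $\FT$ inside $s$ spends one unit of the counter and earns at least $c(t_v)$ units. The next theorem is the only probabilistic ingredient of our proofs. We use the convention $1/\infty=0$.

\begin{theorem}[Disproving \texttt{(P)AST} via Counters]\label{thm:counter}
Let $\FT$ be a $\PP$-RST with $\hei(\FT)>0$, let $c$ be a counter for $\FT$, and let $m=\sum_{v\in\Leaf(\FT)}p_v\,c(t_v)\in[0,\infty]$. If $\PP$ is \AST, then there is a $\PP$-RST $\FS$ with
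\[
m\;\leq\;1-\frac1{\edl(\FS)} .
\]
Hence, $\PP$ is not \AST{} if $m>1$, and $\PP$ is not \PAST{} if $m\geq1$.
\end{theorem}

The tree $\FS$ runs $\FT$ again and again while the counter is positive. The proof is the calculation of Ex.~\ref{ex:g} with the weight $z^{c(s)}$. The bound is attained: for the rule $\mathsf a\to\{p:\mathsf a,\ 1-p:\mathsf b\}$, counting $\mathsf a$'s gives $m=p$ and $\edl(\FS)=1/(1-p)$.

\section{Counters Based on Term Occurrences}\label{sec:occ}

We now recall the counting functions of \cite{KNSG}.

\begin{definition}[Term Occurrences]
An \emph{occurrence} of $t$ in $s$ is a position $\pi$ such that $s|_\pi$ is an instance of $t$. Two occurrences $\pi,\rho$ \emph{overlap} if $\rho\in\pi.\Pos_\Sigma(t)$ or $\pi\in\rho.\Pos_\Sigma(t)$. Let $\maxNO(t,s)$ be the largest size of a set of pairwise non-overlapping occurrences of $t$ in $s$. Let $\maxOO(t,s)$ be the largest size of a set of pairwise orthogonal ones.
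\end{definition}

An RST with root term $t$ is \emph{non-variable-decreasing} if $|t|_x\leq|t_v|_x$ for all leaves $v$ and all variables $x$. Cases (a), (b), and (c) below are the theorems ``Embedding Random Walks via Occurrences'' (1), (2), and (3) of \cite{KNSG}.

\begin{theorem}[Disproving \texttt{(P)AST} via Occurrences]\label{thm:occ}
Let $\FT$ be a finite or infinite $\PP$-RST with root term $t$ and $\hei(\FT)>0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $t$ is linear and $c(s)=\maxNO(t,s)$;
\item[(b)] $\FT$ is non-variable-decreasing and $c(s)=\maxNO(t,s)$;
\item[(c)] $c(s)=\maxOO(t,s)$.
\end{enumerate}
Then $c$ is a counter for $\FT$. So for $m=\sum_{v\in\Leaf(\FT)}p_v\,c(t_v)$, the PTRS $\PP$ is not \AST{} if $m>1$, and not \PAST{} if $m\geq1$.
\end{theorem}

To obtain \eqref{eq:counter}, one rewrites an innermost counted occurrence in case (a), an outermost one in case (b), and an arbitrary one in case (c).

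\begin{example}
For $\PP_1$, let $\FT$ be the single step from $t=\mathsf g(x)$. Case (a) gives $m=\frac23\cdot0+\frac13\cdot3=1$, which again shows that $\PP_1$ is not \PAST.
\end{example}

\section{Counters Based on Pattern Terms}\label{sec:pat}

The last criterion of \cite{KNSG} counts how often a substitution has been applied.

\begin{definition}[Pattern Terms and Pattern Trees]\label{def:pat}
A pair $\langle b,\sigma\rangle$ of a term and a substitution is a \emph{pattern term} if $b,b\sigma,b\sigma^2,\dots$ are pairwise different. The \emph{multiplicity} of an occurrence $\pi$ of $b$ in $s$ is the largest $k$ such that $s|_\pi$ is an instance of $b\sigma^k$. Let $\maxOPO(b,\sigma,s)$ be the largest total multiplicity of a set of pairwise orthogonal occurrences of $b$ in $s$.

An RST with root term $b\sigma$ is a \emph{pattern tree} for $\langle b,\sigma\rangle$ if for every leaf $v$, the term $t_v$ has an occurrence of $b$, and every subterm of $t_v$ that is an instance of some $b\sigma^q$ can be written as $b\sigma^q\kappa$ with $\sigma\kappa=\kappa\sigma$.
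\end{definition}

Multiplicities are finite, because the distinct terms $b\sigma^k$ use finitely many symbols and variables, so only finitely many of them are at most as large as $s$. In \cite{KNSG}, commutation is required for every matching substitution $\kappa$, whereas one suffices here. So the following includes their theorem ``Embedding RWs via Patterns''.

\begin{theorem}[Disproving \texttt{(P)AST} via Patterns]\label{thm:pat}
Let $\FT$ be a $\PP$-RST with $\hei(\FT)>0$ that is a pattern tree for the pattern term $\langle b,\sigma\rangle$. Then $c(s)=\maxOPO(b,\sigma,s)$ is a counter for $\FT$. So for $m=\sum_{v\in\Leaf(\FT)}p_v\,c(t_v)$, the PTRS $\PP$ is not \AST{} if $m>1$, and not \PAST{} if $m\geq1$.
\end{theorem}

\begin{example}
Consider the rule $\mathsf f(\mathsf g(x))\to\{\frac13:\mathsf f(x),\ \frac23:\mathsf f(\mathsf g^2(x))\}$ from \cite{KNSG}. It forms a pattern tree for $b=\mathsf f(x)$ and $\sigma=[x/\mathsf g(x)]$. Since $m=\frac13\cdot0+\frac23\cdot2>1$, this system is not \AST.
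\end{example}

\section{Comparison and Conclusion}\label{sec:concl}

The proof of Thm.~\ref{thm:occ}(a) in \cite{KNSG} has five parts:
\begin{enumerate}
\item a probability space for random walks and their classification by drift, which is imported from \cite{GGH,Spitzer};
\item the translation of a random walk into an RST;
\item a comparison theorem for embeddings of RSTs, with two auxiliary lemmas;
\item the inequality \eqref{eq:counter} and the tree obtained by iterating $\FT$;
\item an inductive construction of an embedding of the walk into that tree.
\end{enumerate}
We keep only part 4. The other four parts, including the imported classification, are replaced by one telescoping sum in the proof of Thm.~\ref{thm:counter}.

Infinite trees need no extra care. They can produce unbounded values $c(t_v)$ and even $m=\infty$, which the finitely supported walks defined in \cite{KNSG} do not cover. Finally, any further way of counting loops is sound as soon as it satisfies Def.~\ref{def:counter}, a condition in which no probabilities appear.

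\begin{thebibliography}{99}
\bibitem{ADY} Avanzini, M., Dal Lago, U., Yamada, A.: On probabilistic term rewriting. Sci. Comput. Program. 185 (2020)
\bibitem{BN} Baader, F., Nipkow, T.: Term Rewriting and All That. Cambridge University Press (1998)
\bibitem{BO} Beutner, R., Ong, L.: On probabilistic termination of functional programs with continuous distributions. In: Proc. PLDI (2021)
\bibitem{BG} Bournez, O., Garnier, F.: Proving positive almost-sure termination. In: Proc. RTA (2005)
\bibitem{CNZ} Chatterjee, K., Novotn\'y, P., \v{Z}ikeli\'c, D.: Stochastic invariants for probabilistic termination. In: Proc. POPL (2017)
\bibitem{EEG} Emmes, F., Enger, T., Giesl, J.: Proving non-looping non-termination automatically. In: Proc. IJCAR (2012)
\bibitem{GGH} Giesl, J., Giesl, P., Hark, M.: Computing expected runtimes for constant probability programs. In: Proc. CADE (2019)
\bibitem{GTS} Giesl, J., Thiemann, R., Schneider-Kamp, P.: Proving and disproving termination of higher-order functions. In: Proc. FroCoS (2005)
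\bibitem{Harris} Harris, T.E.: The Theory of Branching Processes. Springer (1963)
\bibitem{Kaplan} Kaplan, M.: A sufficient condition for nonergodicity of a Markov chain. IEEE Trans. Inf. Theory 25 (1979)
\bibitem{KG} Kassing, J.-C., Giesl, J.: The annotated dependency pair framework for almost-sure termination of probabilistic term rewriting. Sci. Comput. Program. 251, 103417 (2026)
\bibitem{KNSG} Kassing, J.-C., Nagel, H., Schlecht, A., Giesl, J.: Disproving (positive) almost-sure termination of probabilistic term rewriting via random walks. arXiv:2602.16522 (2026)
\bibitem{MMKK} McIver, A., Morgan, C., Kaminski, B.L., Katoen, J.-P.: A new proof rule for almost-sure termination. Proc. ACM Program. Lang. 2(POPL) (2018)
\bibitem{SHT} Sennott, L.I., Humblet, P.A., Tweedie, R.L.: Mean drifts and the non-ergodicity of Markov chains. Oper. Res. 31(4) (1983)
\bibitem{Spitzer} Spitzer, F.: Principles of Random Walk, 2nd edn. Springer (2001)
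\end{thebibliography}

\appendix
\section{Appendix}\label{app}

\noindent\textbf{Theorem~\ref{thm:counter} (restated).}
\emph{If $\PP$ is \AST, $\hei(\FT)>0$, and $c$ is a counter for $\FT$, then $m\leq1-1/\edl(\FS)$ for some $\PP$-RST $\FS$.}

\begin{proof}
Let $t$ be the root term of $\FT$, and let $v$ range over $\Leaf(\FT)$. As $\PP$ is \AST, the leaves of every RST below have total probability $1$.

Call a leaf $u$ \emph{active} if $c(t_u)\geq1$. Let $\FS_0$ be the single node with the term $t$. To obtain $\FS_{n+1}$ from $\FS_n$, write the term of each active leaf $u$ as $C[t\delta]$ according to Def.~\ref{def:counter}, and replace $u$ by $C[\FT\delta]$ with all probabilities multiplied by $p_u$. Let $\FS$ be the union of the $\FS_n$, and let $L=\edl(\FS)$.

Let $a_n$ be the total probability of the active leaves of $\FS_n$. Since $\hei(\FT)>0$, these have depth at least $n$ and are inner nodes of $\FS$, while the inactive leaves remain leaves. So $a_n$ is also the total probability of the leaves of $\FS$ outside $\FS_n$, and those all have depth $>n$. Thus $a_n\leq\sum_{u\in\Leaf(\FS),\,\dep(u)>n}p_u$, which gives
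\begin{equation}\label{eq:tail}
a_n\to0\qquad\text{and}\qquad \sum_{n\geq0}a_n\leq L .
\end{equation}

Fix $0<z<1$, and let $f(z)=\sum_v p_v\,z^{c(t_v)}$ and $\eta=\max\{0,f(z)-z\}$. For the term $s=C[t\delta]$ of an active leaf, \eqref{eq:counter} yields
\[
\sum_v p_v\,z^{c(C[t_v\delta])}\;\leq\;z^{c(s)-1}f(z)\;\leq\;z^{c(s)}+\eta .
\]
Hence the expected weight $W_n=\sum_{u\in\Leaf(\FS_n)}p_u\,z^{c(t_u)}$ satisfies $W_{n+1}\leq W_n+\eta\,a_n$. Moreover, $W_0\leq z$, and inactive leaves have weight $1$. Therefore
\[
1-a_n\;\leq\;W_n\;\leq\;z+\eta\,(a_0+\dots+a_{n-1}).
\]
Let $n\to\infty$ and use \eqref{eq:tail}. As $z<1$, we must have $\eta>0$. So $\eta=f(z)-z$ and $1-z\leq\eta L$. With $\sum_v p_v=1$, this gives
\[
\frac1L\;\leq\;\frac{f(z)-z}{1-z}\;=\;1-\sum_v p_v\sum_{0\leq i<c(t_v)}z^i .
\]
As $z\uparrow1$, the double sum increases to $m$. Thus $m\leq1-1/L$.

In particular, \AST{} implies $m\leq1$. If $\PP$ is even \PAST, then $L<\infty$ and $m<1$.\qed
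\end{proof}

\noindent\textbf{Theorem~\ref{thm:occ} (restated).}
\emph{In each of the cases (a), (b), and (c), the function $c$ is a counter for $\FT$. So Thm.~\ref{thm:counter} applies.}

\begin{proof}
Since $\hei(\FT)>0$, the term $t$ is not a variable. Call $\rho.\Pos_\Sigma(t)$ the \emph{footprint} of an occurrence $\rho$. As $\Pos_\Sigma(t)$ is non-empty and closed under prefixes, two occurrences overlap iff their footprints intersect.

Clearly $c(t)\geq1$. Let $c(s)\geq1$, and let $S$ be a set of $c(s)$ occurrences in $s$ as in the definition of $c$. Choose $\pi\in S$ of maximal length in case (a), of minimal length in case (b), and arbitrarily in case (c). Write $s=C[t\delta]$ with the hole at $\pi$.

Fix a leaf $v$ and let $s'=C[t_v\delta]$. Occurrences persist under instantiation. So the $c(t_v)$ occurrences counted in $t_v$ give as many in $s'$, with footprints inside $R=\pi.\Pos_\Sigma(t_v)$. For \eqref{eq:counter}, we show that the $c(s)-1$ elements $\rho$ of $S\setminus\{\pi\}$ give occurrences in $s'$ that can be counted in addition. Those orthogonal to $\pi$ are untouched and orthogonal to every position in $R$. This settles case (c). In the other two cases, we need pairwise disjoint footprints outside $R$.

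\smallskip
\noindent(a) Every remaining $\rho$ is strictly above $\pi$. Its footprint does not contain $\pi$, so $\pi$ lies in the subterm that instantiates some variable of $t$ in $s|_\rho$. This variable appears only once in $t$, so changing the subterm at $\pi$ leaves an instance of $t$ at $\rho$. The footprint of $\rho$ is unchanged and contains no position at or below $\pi$.

\smallskip
\noindent(b) Every remaining $\rho$ is strictly below $\pi$ and outside the footprint of $\pi$. So it lies in one of the $|t|_x$ copies of $x\delta$ in $t\delta$, for some variable $x$. The term $t_v\delta$ has $|t_v|_x\geq|t|_x$ such copies. Map the old copies of each $x\delta$ injectively to the new ones, and move the occurrences along with them. The new copies are disjoint from each other and from $R$, so the footprints are as required.\qed
\end{proof}

\noindent\textbf{Theorem~\ref{thm:pat} (restated).}
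\emph{If $\FT$ is a pattern tree for $\langle b,\sigma\rangle$, then $c(s)=\maxOPO(b,\sigma,s)$ is a counter for $\FT$. So Thm.~\ref{thm:counter} applies if $\hei(\FT)>0$.}

\begin{proof}
The root term $t=b\sigma$ has $c(t)\geq1$. Let $c(s)\geq1$, let $S$ be a set of orthogonal occurrences attaining $c(s)$, and choose $\pi\in S$ of multiplicity $k\geq1$. With the hole at $\pi$, we have $s=C[b\sigma^k\gamma]=C[t\delta]$, where $\delta=\sigma^{k-1}\gamma$.

For a leaf $v$, let $S_v$ attain $c(t_v)$. We may take $S_v\neq\emptyset$, since $b$ occurs in $t_v$. If $\rho\in S_v$ has multiplicity $q$, then for some $\kappa$ that commutes with $\sigma$,
\[
(t_v\delta)|_\rho=b\sigma^q\kappa\,\sigma^{k-1}\gamma=b\sigma^{q+k-1}\kappa\gamma .
\]
So in $C[t_v\delta]$, the pairwise orthogonal occurrences $(S\setminus\{\pi\})\cup\pi.S_v$ have total multiplicity at least
\[
(c(s)-k)+c(t_v)+|S_v|\,(k-1)\;\geq\;c(s)-1+c(t_v).
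\]
This is \eqref{eq:counter}.\qed
\end{proof}

This completes the proofs of the four criteria. The two remaining non-termination theorems of \cite{KNSG} were not used above, but they have short proofs too.

\begin{remark}[Loops]
Let $\hei(\FT)>0$, and let the root term $t$ occur in every leaf. Define $c(s)=1$ if $t$ occurs in $s$, and $c(s)=0$ otherwise. This is a counter. If $\PP$ were \AST, we would have $f(z)=z$, whereas the proof of Thm.~\ref{thm:counter} shows $f(z)>z$. So $\PP$ is not \AST.
\end{remark}

\begin{remark}[Embeddings]
An \emph{embedding} of $\FT_1$ into $\FT_2$ is an injective map $e$ on nodes that preserves probabilities and paths. Moreover, if $w$ is a child of $v$, then no other image node lies on the path from $e(v)$ to $e(w)$. The comparison theorem of \cite{KNSG} states that then $|\FT_2|\leq|\FT_1|$ and $\edl(\FT_1)\leq\edl(\FT_2)$. The following argument ignores the terms, so it also covers abstract reduction systems.

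Let $q_n(\FT)$ be the total probability of the nodes of depth $n$. It equals $1$ minus the total probability of the leaves of depth $<n$. So $|\FT|=1-\lim_n q_n(\FT)$ and $\edl(\FT)=\sum_{n\geq1}q_n(\FT)$, and it suffices to show $q_n(\FT_1)\leq q_n(\FT_2)$. If $w_0,\dots,w_n$ is a path from the root of $\FT_1$, then the image nodes at or above $e(w_n)$ are exactly $e(w_0),\dots,e(w_n)$. Hence the nodes of depth $n$ are mapped to pairwise incomparable nodes of depth at least $n$. Incomparable nodes at or below a node $u$ have total probability at most $p_u$. Summing over the nodes $u$ of depth $n$ in $\FT_2$ gives the claim.
\end{remark}

\end{document}
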